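\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[IMC for automorphism groups]
{The Idempotent Measure Conjecture for automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{clm}{Claim}
\newenvironment{clmproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\FC}{\mathfrak C}
\newcommand{\NSOP}{\mathrm{NSOP}}
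\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\E}{\mathbb E}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\law}{law}

\begin{document}
\begin{abstract}
The Idempotent Measure Conjecture has a version for automorphism groups, due to
Gannon, Hoffmann and Krupi\'nski, which implies the version for definable
groups. We prove it in every theory that is $\NSOP_n$ for some $n\geqslant3$,
and we refute it in every unstable NIP theory. Thus, unlike the conjecture for
definable groups, it characterizes stability among NIP theories.

The positive result rests on a local-to-global principle for the random walk
generated by an idempotent frequency interpretation measure, valid in all
theories. The same principle proves the conjecture, with no assumption on the
theory, for definable groups satisfying a semigroup law. These include all
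groups of finite exponent and all groups definable in $\omega$-categorical
theories.
\end{abstract}
\maketitle

\section{Introduction}
On a locally compact group, every idempotent probability measure is the Haar
measure of a compact subgroup \cite{Pym62}. Two model-theoretic analogues of this
theorem have been proposed. Both concern frequency interpretation measures
(\emph{fim measures}), which in NIP theories are the generically stable
measures of \cite{HPS13}.

The first is about a type-definable group $G$ in a monster model $\FC$ of a
complete theory $T$. It asks whether a fim measure $\mu$ on $G$ with
$\mu*\mu=\mu$ must concentrate on its right stabilizer
\cite[Problem~3.41]{CGK}. Such a measure is called \emph{generically
transitive}.

The second is about $\Aut(\FC)$. Let $m$ enumerate a small model $M$, and let
$X_M=\{n:n\equiv m\}$ be its orbit. A global measure $\mu$ on $X_M$ which is fim
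over $M$ can be viewed as a random automorphism. For $n=\sigma(m)$ put
$\mu_n=\sigma(\mu)$; this does not depend on the choice of $\sigma\in\Aut(\FC)$.
The convolution of Gannon, Hoffmann and Krupi\'nski \cite{GHK25} is given by
\[
 (\mu*\mu)(\varphi(x;c))=\int\mu_n(\varphi(x;c))\,d\mu(n).
\]
The orbit of $m$ under $\stab(\mu)=\{\sigma:\sigma(\mu)=\mu\}$ is the
type-definable set
\[
 E_\mu=\{n\in X_M:\mu_n=\mu\},
\]
and we call $\mu$ generically transitive if it concentrates on $E_\mu$.
Conjecture~(A) of \cite{GHK25} predicts that $\mu$ is idempotent exactly when it
is the unique $\stab(\mu)$-invariant measure concentrating on $E_\mu$. It is
shown there to imply the conjecture for definable groups.

The conjecture for groups is known in stable theories \cite{CG22}, for abelian
groups \cite{CGK} and for virtually solvable definable groups \cite{Hof26a}.
Chernikov proved it in NIP theories \cite{Che26}. Hoffmann proved it in
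$\NSOP_1$ theories \cite{Hof26b}, and a later version of that preprint treats
NATP theories. Conjecture~(A) is established in \cite{GHK25} under several
hypotheses, among them stability of $T$; see also \cite{HR25}. It is natural to
ask whether the recent theorems for groups extend to automorphisms. We show that
the $\NSOP_1$ theorem extends, to the whole $\NSOP_n$ hierarchy, and that the NIP
theorem fails in every unstable theory to which it could apply.

\begin{theorem}\label{thm:main}
Suppose that $T$ is $\NSOP_n$ for some $n\geqslant3$. Let $\mu$ be a global
measure on $X_M$ which is fim over $M$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu*\mu=\mu$;
\item $\mu$ concentrates on $E_\mu$.
\end{enumerate}
In this case $\mu$ is the only $\stab(\mu)$-invariant global measure
concentrating on $E_\mu$. Thus Conjecture~(A) holds in $T$.
\end{theorem}

\begin{theorem}\label{thm:nip}
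Every unstable NIP theory has a model $M$ and an idempotent measure $\mu$ on
$X_M$, fim over $M$, with $\mu(E_\mu)=0$. Consequently, an NIP theory satisfies
Conjecture~(A) if and only if it is stable.
\end{theorem}

So Conjecture~(A) fails in dense linear orders, real closed fields,
algebraically closed valued fields and $p$-adic fields. For groups, our method
gives two results. The first extends the $\NSOP_1$ theorem of \cite{Hof26b}, and
the second needs no assumption on $T$. A \emph{semigroup law} is an identity
between two distinct words without inverses.

\begin{theorem}\label{thm:groups}
Every global fim idempotent measure on a group $G$ is generically transitive in
each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is type-definable and $T$ is $\NSOP_n$ for some $n\geqslant3$;
\item $G$ is definable and satisfies a semigroup law, and $T$ is arbitrary.
\end{enumerate}
\end{theorem}

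\begin{cor}\label{cor:exponent}
The Idempotent Measure Conjecture holds for all definable groups of finite
exponent, in particular for all groups definable in $\omega$-categorical
theories.
\end{cor}

Our main tool is Proposition~\ref{prop:local-global}, which holds in every
theory. An idempotent fim measure generates a random walk, whose trajectories we
call chains. The proposition says that if each of several infinite segments
continues the previous one as a chain, then the last segment continues the first
one in the limit. So a cycle of such segments forces the walk to be reversible,
and this gives generic transitivity. The hypothesis $\NSOP_n$ supplies a cycle.
A semigroup law supplies many independent paths with a common endpoint, which
serves equally well.

The starting point is the proof in \cite{Hof26b}, where the walk is realized in
the Keisler randomization and arranged in a tree to obtain $\SOP_1$. We keep the
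randomization, but we do not use trees or Kim-independence. The use of bounded
weight goes back to the abelian case in \cite{CGK}.

Section~\ref{sec:prelim} introduces fim kernels, which cover both conjectures at
once. Section~\ref{sec:local} proves the local-to-global principle.
Section~\ref{sec:cycles} deduces Theorems~\ref{thm:main} and~\ref{thm:groups},
and Section~\ref{sec:nip} proves Theorem~\ref{thm:nip}.

\section{Preliminaries}\label{sec:prelim}

Tuples may be infinite, but are always small. We regard Keisler measures as
regular Borel measures on type spaces. A real-valued function of tuples is
\emph{continuous} if it is induced by a continuous function on the type space.
If $g(x,z)$ is continuous, so is $\sup_z g(x,z)$. Formulas are identified with
their indicator functions.

For $n\geqslant3$, the theory $T$ is $\NSOP_n$ if every formula $\theta(x,y)$
with an infinite chain, that is, a sequence with $\theta(a_i,a_j)$ for all
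$i<j<\omega$, has a cycle of length $n$ \cite{She96}. This property is preserved
by naming parameters. Stable, simple and $\NSOP_1$ theories are $\NSOP_3$.

\subsection{Fim measures and random tuples}
A global measure $\mu$ definable over $M$ is \emph{fim over $M$} if, for every
formula $\varphi(x;z)$,
\[
 \int\sup_z\Bigl|\frac1N\sum_{l=1}^N\varphi(w_l;z)-\mu(\varphi(x;z))\Bigr|
 \,d\mu^{(N)}(\bar w)\longrightarrow0,
\]
where $\mu^{(N)}$ is the Morley power. This is the definition of \cite{HPS13},
written with an integral.

\begin{fact}\label{fact:fim}\leavevmode
\begin{enumerate}[(i)]
\item Morley powers of a fim measure are fim \cite{CGH26}, and are invariant under
permutations of the factors \cite[Theorem~5.16]{CGH23}.
\item Let $T$ be NIP. Suppose that, for each $\varphi(x;z)$, the function
$z\mapsto\mu(\varphi(x;z))$ is a uniform limit of averages
$\frac1N\sum_l\varphi(a_l;z)$ with $a_l$ in $M$. Then $\mu$ is definable over and
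finitely satisfiable in $M$, hence fim over $M$ \cite[Theorem~3.2]{HPS13}.
\end{enumerate}
\end{fact}

A \emph{random tuple} is a tuple of random elements in a monster model of the
Keisler randomization $T^R$. Its \emph{law} is the Keisler measure
$\varphi\mapsto\E[\varphi(A)]$ over $\varnothing$. Every Keisler measure over
$\varnothing$ is a law, and two random tuples have the same type in $T^R$ if and
only if they have the same law \cite[Theorem~2.9 and Corollary~2.10]{BK09}. So
we may apply compactness, automorphisms and extraction of indiscernibles to
random tuples. For continuous $g$ we write $\E[g(A)]$ for the integral of $g$
against $\law(A)$. If $X$ is type-definable over $\varnothing$, then $X^R$
consists of the random tuples whose law concentrates on $X$.

\subsection{Fim kernels}

\begin{definition}\label{def:kernel}
Let $X$ be type-definable over $\varnothing$. A \emph{fim kernel} on $X$ is a
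family $(K_v)_{v\in X}$ of global measures concentrating on $X$ such that, for
every formula $\varphi(x;z)$:
\begin{enumerate}[(i)]
\item the function $(v,z)\mapsto K_v(\varphi(x;z))$ is continuous over
$\varnothing$;
\item the numbers
\[
 \varepsilon_N(\varphi)=\sup_{v\in X}\int\sup_z
 \Bigl|\frac1N\sum_{l=1}^N\varphi(w_l;z)-K_v(\varphi(x;z))\Bigr|
 \,dK_v^{(N)}(\bar w)
\]
tend to $0$.
\end{enumerate}
The kernel is \emph{idempotent} if
$\int K_w(\varphi(x;c))\,dK_v(w)=K_v(\varphi(x;c))$ for all $v,\varphi,c$.
\end{definition}

For $v,w\in X$ put
\[
 d_\varphi(v,w)=\sup_z|K_v(\varphi(x;z))-K_w(\varphi(x;z))|.
\]
These functions are continuous, and they all vanish at $(v,w)$ exactly when
$K_v=K_w$.

Fix $V\in X^R$. For random tuples $W$ and $B$, put
\[
 \Delta_\varphi(W;B)=\E[\varphi(W;V,B)]-\E[K_V(\varphi(x;V,B))].
\]
This depends continuously on $\law(W,V,B)$, and
$\Delta_{\neg\varphi}=-\Delta_\varphi$. We call $W$ a \emph{step from $V$ over
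$B$} if $\Delta_\varphi(W;B)=0$ for all $\varphi$. A sequence $W_1,\ldots,W_N$
is \emph{Morley from $V$ over $B$} if each $W_l$ is a step from $V$ over
$BW_{<l}$. Subsequences of Morley sequences are Morley.

\begin{lemma}\label{lem:steps}
Let $K$ be a fim kernel on $X$, and let $V\in X^R$.
\begin{enumerate}[(i)]
\item Steps from $V$ over $B$ exist and have a unique type over $VB$. If $W$ is
such a step and $U$ is a random tuple, there is $U'\equiv_{VB}U$ such that $W$ is
a step from $V$ over $BU'$.
\item If $W_1,\ldots,W_N$ is Morley from $V$, then
\[
 \E\Bigl[\sup_z\Bigl|\frac1N\sum_l\varphi(W_l;z)-K_V(\varphi(x;z))\Bigr|\Bigr]
 \leqslant\varepsilon_N(\varphi).
\]
In particular, $|\frac1N\sum_l\Delta_\varphi(W_l;Z)|\leqslant
\varepsilon_N(\varphi)$ for every random tuple $Z$.
\item Let $K$ be idempotent. If $W$ is a step from $V$ over $B$ and $W'$ is a
step from $W$ over $VB$, then $W'$ is a step from $V$ over $B$.
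\end{enumerate}
\end{lemma}
\begin{proof}
The map $\varphi\mapsto\E[K_V(\varphi(x;V,B))]$ is a Keisler measure extending
$\law(V,B)$, and $W$ is a step exactly when this measure is $\law(W,V,B)$. This
gives existence and uniqueness. For the rest of (i), take a step from $V$ over
$BU$ and move it to $W$ by an automorphism fixing $VB$.

By uniform approximation, the identity defining a step holds for continuous
functions in place of formulas. Applying it $N$ times shows that the expectation
in (ii) is an average of the integrals in Definition~\ref{def:kernel}(ii).
Applying it twice, together with idempotence, gives (iii).
\end{proof}

\subsection{Automorphism groups}\label{sub:aut}
Let $\mu$ be a measure on $X_M$ which is fim over $M$. Then
$(\mu_n)_{n\in X_M}$ is a fim kernel, since the conditions of
Definition~\ref{def:kernel} are transported from $m$ to $n$ by an automorphism.
The kernel is idempotent exactly when $\mu*\mu=\mu$. The next lemma reduces
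Conjecture~(A) to generic transitivity.

\begin{lemma}\label{lem:unique}
Let $T$ be arbitrary, and suppose that $\mu$ concentrates on $E=E_\mu$. Then
$\mu*\mu=\mu$, and $\mu$ is the only global measure on $E$ which is invariant
under $H=\stab(\mu)$.
\end{lemma}
\begin{proof}
Idempotence holds because $\mu_n=\mu$ on $E$. Let $\nu$ be an $H$-invariant
global measure concentrating on $E$. Fix $\varphi(x;c)$ and $\varepsilon>0$, and
put $a=\mu(\varphi(x;c))$. For $\bar w\in E^k$ define
\[
 s_k(\bar w)=\max_{c'\in Hc}\ \sum_{l=1}^k\varphi(w_l;c').
\]
We have $c'\in Hc$ if and only if there is $w$ with $\mu_w=\mu_{w_1}$ and
$wc'\equiv mc$. Hence each condition $s_k\geqslant t$ is expressed on $E^k$ by a
partial type over $\varnothing$. Put $S_k=\int s_k\,d\mu^{(k)}$. Since
$\mu(\varphi(x;c'))=a$ for all $c'\in Hc$, the fim property gives
$\limsup S_k/k\leqslant a$. So we may choose $k\geqslant1$ with
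$S_{k+1}-S_k\leqslant a+\varepsilon$. By regularity, there is a
$\varnothing$-definable finite-valued function $F(x,\bar w)$ with
\[
 F\geqslant s_{k+1}\text{ on }E^{k+1},\qquad
 I:=\int F\,d\mu^{(k+1)}\leqslant S_{k+1}+\varepsilon.
\]
If $\bar w\in E^k$ and $c'$ attains the maximum in $s_k(\bar w)$, then
$\varphi(x;c')\leqslant F(x,\bar w)-s_k(\bar w)$ for all $x\in E$. By invariance
of $\nu$,
\begin{equation}\label{eq:dominate}
 \nu(\varphi(x;c))\leqslant\int F(x,\bar w)\,d\nu(x)-s_k(\bar w)
 \qquad(\bar w\in E^k).
\end{equation}

The group $H$ fixes $\mu^{(k)}$ and is transitive on $E$. So
$\int F(x,\bar w)\,d\mu^{(k)}(\bar w)$ is the same for all $x\in E$, and
integrating in $x$ shows that it equals $I$. Now sample from $\mu^{(k)}$, which
is fim by Fact~\ref{fact:fim}(i), and apply the weak law of large numbers to
$s_k$. We obtain $\bar w^1,\ldots,\bar w^L\in E^k$ with
\[
 \frac1L\sum_jF(x,\bar w^j)\leqslant I+\varepsilon\quad(x\in E),\qquad
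 \frac1L\sum_js_k(\bar w^j)\geqslant S_k-\varepsilon.
\]
Averaging \eqref{eq:dominate} gives $\nu(\varphi(x;c))\leqslant a+4\varepsilon$.
Thus $\nu\leqslant\mu$, and so $\nu=\mu$.
\end{proof}

\subsection{Type-definable groups}\label{sub:groups}
Let $\mu$ be a fim idempotent on a type-definable group $G$. Name by constants a
model over which $G$ is defined and $\mu$ is fim. Then $K_v=\mu*\delta_v$ is an
idempotent fim kernel on $G$: for Definition~\ref{def:kernel}, apply
definability and the fim property to the formulas $\varphi(xv;z)$ with
parameters $v,z$. We have $K_w=K_v$ exactly when $wv^{-1}$ lies in the right
stabilizer of $\mu$.

We also use the following results from the first version of \cite{Hof26b}
(Lemma~2.2 for (i); Proposition~2.5 and Lemma~4.1 for (ii)).

\begin{fact}\label{fact:hoffmann}
Let $G$ be a type-definable group.
\begin{enumerate}[(i)]
\item If $\nu$ is a fim idempotent on $G$, then $s$ nonempty products of distinct
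coordinates of $\nu^{(k)}$, with no coordinate used twice, have joint
distribution $\nu^{(s)}$.
\item Suppose that some fim idempotent on $G$ is not generically transitive. Then
there are a small model $M$, an idempotent $\nu$ on $G$ which is fim over $M$, and
an $M$-definable finite-valued $h:G\to[0,1]$ such that
\[
 \int h\,d\nu>\sup_{z\in G}\int h(zy^{-1})\,d\nu(y).
\]
\end{enumerate}
\end{fact}

\section{A local-to-global principle for chains}\label{sec:local}

In this section $T$ is arbitrary and $K$ is a fim kernel on $X$. The first lemma
does not use idempotence. It says that a step which is generic over one infinite
part of an indiscernible sequence is generic, in the limit, over the rest.

\begin{lemma}\label{lem:key}
Let $V\in X^R$, and let $C$ be a random tuple containing $V$. Let
$(A_i)_{i\in I+J}$ be indiscernible over $C$, where $I$ and $J$ are infinite
linear orders. Suppose that $W$ is a step from $V$ over $CA_J$. Then for every
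$\varphi$ and $\varepsilon>0$, the set
\[
 \{i\in I:\Delta_\varphi(W;CA_i)\geqslant\varepsilon\}
\]
is finite.
\end{lemma}

\begin{proof}\setcounter{clm}{0}
Suppose that this set is infinite. Call a random tuple $Y$ \emph{bad for $i$} if
$\Delta_\varphi(Y;CA_i)\geqslant\varepsilon$. All Morley sequences in this proof
are from $V$ over $C$.

\begin{clm}\label{clm:detect}
There are a random tuple $Z$, a finite set $\Psi$ of formulas, $\delta>0$ and
$e<\omega$ such that, whenever $Y$ is bad for $e$ distinct indices,
$\Delta_\psi(Y;CZ)\geqslant\delta$ for some $\psi\in\Psi$.
\end{clm}

\begin{clmproof}
Consider the Morley sequences for which there are infinitely many $i$ such that
all their terms are bad for $i$. By Lemma~\ref{lem:steps}(ii), their lengths are
bounded. Let $Z$ be one of maximal length. From the corresponding infinite
subsequence of $(A_i)$, extract a $CZ$-indiscernible sequence indexed by $I+J$.
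It has the same type over $C$ as $(A_i)_{i\in I+J}$, and badness is a closed
condition. After moving $Z$ by an automorphism over $C$, we may therefore assume
that $(A_i)_{i\in I+J}$ is indiscernible over $CZ$ and that every term of $Z$ is
bad for every index.

By maximality, no step from $V$ over $CZ$ is bad for every index. Compactness
gives $e$ indices, a finite set $\Psi$ and $\delta>0$ such that any $Y$ which is
bad for these indices has $|\Delta_\psi(Y;CZ)|\geqslant\delta$ for some
$\psi\in\Psi$. Close $\Psi$ under negation. By indiscernibility over $CZ$, the
same conclusion holds for any $e$ indices.
\end{clmproof}

\begin{clm}\label{clm:many}
For every $r$ there is a Morley sequence of length $r$, each term of which is bad
for $e$ indices in $J$.
\end{clm}

\begin{clmproof}
We use induction on $r$, starting from $r=0$. Let $U=(U_1,\ldots,U_r)$ be such a
sequence. By Lemma~\ref{lem:steps}(i), after replacing $U$ by a conjugate over
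$CA_J$, we may assume that $W$ is a step from $V$ over $CA_JU$. Then
$U_1,\ldots,U_r,W$ is Morley. Each $U_l$ is still bad for $e$ indices in $J$, and
$W$ is bad for $e$ indices in $I$. Only finitely many $A_i$ are involved, so an
automorphism over $C$ carries them all into $A_J$. The image of
$U_1,\ldots,U_r,W$ is as required.
\end{clmproof}

Choose $N$ with $\varepsilon_N(\psi)<\delta$ for all $\psi\in\Psi$, and apply
Claim~\ref{clm:many} with $r=N|\Psi|$. By Claim~\ref{clm:detect}, there are
$\psi\in\Psi$ and a subsequence of length $N$ all of whose terms satisfy
$\Delta_\psi(\,\cdot\,;CZ)\geqslant\delta$. This contradicts
Lemma~\ref{lem:steps}(ii).
\end{proof}

From now on, let $K$ be idempotent. Fix a \emph{stationary} law $\alpha$ on $X$,
meaning that a step from a tuple of law $\alpha$ again has law $\alpha$.

\begin{definition}\label{def:chain}
A \emph{chain} is a linearly ordered sequence $(V_i)$ of random tuples of law
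$\alpha$ such that $V_j$ is a step from $V_i$ over $V_{\leqslant i}$ whenever
$i<j$.
\end{definition}

By Lemma~\ref{lem:steps}(iii), a finite chain is obtained by repeatedly taking a
step from the last term over all previous terms. All chains of length $k$ have
the same law, which we denote by $\alpha_k$. A sequence is a chain exactly when
each of its increasing $k$-tuples has law $\alpha_k$, for every $k$. Hence chains
are indiscernible, and by compactness they exist in every order type.

A \emph{block} is a chain indexed by $\mathbb Z$. For a block $A$ and a chain
$B$, write
\[
 A\rightsquigarrow B
\]
if, for every $r\geqslant1$ and every finite increasing tuple $b$ from $B$,
\[
 \law(a,b)\longrightarrow\alpha_{r+|b|}.
\]
Here $a$ ranges over the increasing $r$-tuples from $A$, and the limit is taken
as the first index of $a$ tends to $+\infty$. If the concatenation $A\conc B$ is
a chain, then $A\rightsquigarrow B$.

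\begin{proposition}\label{prop:local-global}
Let $A$ and $B$ be blocks. If $A\rightsquigarrow B$ and $B\conc B'$ is a chain,
then $A\rightsquigarrow B\conc B'$.
\end{proposition}

\begin{proof}
We prove the required convergence for a tuple $b$ from $B\conc B'$, and for all
$r$, by induction on the number of terms of $b$ in $B'$. If there are none, it is
the hypothesis. Otherwise write $b=(c,W)$, with $W$ in $B'$. Adding a term if
necessary, we may assume that the first term of $c$ lies in $B$. Let $V$ be the
last term of $c$, and let $D$ be the infinite initial segment of $B$ preceding
$c$. Since $B\conc B'$ is a chain, $W$ is a step from $V$ over $Dc$. The
induction hypothesis gives
\begin{equation}\label{eq:induction}
 A\rightsquigarrow D\conc c.
\end{equation}

We claim that $\Delta_\varphi(W;c\,a)\to0$ for every $\varphi$. If not, then after
possibly negating $\varphi$ there are $\varepsilon>0$ and successive $r$-tuples
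$a_0,a_1,\ldots$ from $A$ with $\Delta_\varphi(W;c\,a_t)\geqslant\varepsilon$ for
all $t$. Apply compactness to the sequences $(a_{s+t})_{t<\omega}$, as
$s\to\infty$. By \eqref{eq:induction}, we obtain $r$-tuples $a_t^*$ such that
\[
 a_0^*\conc a_1^*\conc\cdots\conc D\conc c\ \text{ is a chain},\qquad
 \Delta_\varphi(W;c\,a_t^*)\geqslant\varepsilon\quad(t<\omega).
\]
Divide $D$ into consecutive $r$-tuples. The tuples $a_t^*$, followed by these,
form a sequence indiscernible over $c$. As $W$ is a step from $V$ over $Dc$, this
contradicts Lemma~\ref{lem:key} and proves the claim.

By the claim and \eqref{eq:induction}, $\E[\varphi(W;c,a)]$ converges to the
integral of the continuous function $K_v(\varphi(x;\cdot))$ against
$\alpha_{r+|c|}$, where $v$ is the last coordinate. This integral is the value of
$\alpha_{r+|c|+1}$ on $\varphi$.
\end{proof}

\begin{cor}\label{cor:path}
Let $B_0,\ldots,B_n$ be blocks, $n\geqslant1$, such that $B_l\conc B_{l+1}$ is a
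chain for every $l<n$. Then $B_0\rightsquigarrow B_n$.
\end{cor}
\begin{proof}
Use Proposition~\ref{prop:local-global} and induction on $n$.
\end{proof}

\section{Cycles and generic transitivity}\label{sec:cycles}

\subsection{\texorpdfstring{$\NSOP_n$}{NSOPn} theories}
We need cycles of random tuples. The next lemma takes the place of the theorem of
Ben Yaacov, Chernikov and Ramsey that randomization preserves $\NSOP_1$, which is
proved in the appendix of \cite{Hof26b}. We use Kallenberg's representation of
contractable arrays \cite[Theorem~7.15]{Kal05}, in the following form. Let
$(\Gamma_{ij})_{i<j<\omega}$ be a finite-valued random array whose distribution is
invariant under increasing maps $\omega\to\omega$. Then it has the distribution
of $(F(\xi,\xi_i,\xi_j,\xi_{ij}))_{i<j}$, for a Borel function $F$ and independent
uniform variables $\xi,\xi_i,\xi_{ij}$ in $[0,1]$.

\begin{lemma}\label{lem:cycle}
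Suppose that $T$ is $\NSOP_n$, and let $(A_i)_{i<\omega}$ be an indiscernible
sequence of random tuples. There are $(B_l)_{l\in\mathbb Z/n}$ with
$\law(B_l,B_{l+1})=\law(A_0,A_1)$ for all $l$.
\end{lemma}

\begin{proof}
Put $\lambda=\law(A_0,A_1)$, and suppose that the conclusion fails. Send each
Keisler measure in the variables $(x_l)_{l\in\mathbb Z/n}$ to the $n$-tuple of its
marginals on the pairs $(x_l,x_{l+1})$. The image is compact and convex, and does
not contain $(\lambda,\ldots,\lambda)$. By the Hahn--Banach theorem and uniform
approximation, there are definable finite-valued functions $g_l(x,y)$ with
\begin{equation}\label{eq:separate}
 \sum_l\int g_l\,d\lambda<0<\sum_lg_l(a_l,a_{l+1})
 \qquad\text{for all }(a_l)_{l\in\mathbb Z/n}\text{ in }\FC.
\end{equation}

Under the law of $(A_i)_{i<\omega}$, the array
$\Gamma_{ij}=(g_l(x_i,x_j))_{l\in\mathbb Z/n}$ is invariant under increasing
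maps. Let $F=(F_l)_l$ represent it. Let $f_l(u,s,t)$ be the least value which
$F_l(u,s,t,\cdot)$ takes on a set of positive measure. Then
$\int f_l\leqslant\int g_l\,d\lambda$, so $\sum_lf_l(u,s_l,s_{l+1})$ has negative
mean over $(u,\bar s)\in[0,1]^{1+n}$. Hence there are numbers $\gamma_l$ with
$\sum_l\gamma_l<0$ such that
\[
 f_l(u,s_l,s_{l+1})=\gamma_l\quad\text{for all }l
\]
holds on a set of positive measure. Put
$P_l(u)=\{(s,t):f_l(u,s,t)=\gamma_l\}$. By Fubini's theorem and the Lebesgue
density theorem, for a set of $u$ of positive measure there is
$\bar s\in(0,1)^n$ such that each $(s_l,s_{l+1})$ is a density point of $P_l(u)$.

Fix such $u,\bar s$ and a number $L\geqslant1$. Choose intervals $I_l$ of equal
length, centred at $s_l$, so short that the complement of $P_l(u)$ occupies a
proportion less than $1/(nL^2)$ of $I_l\times I_{l+1}$. Write $[i,l]$ for the
index $in+l$, where $l\in\mathbb Z/n$ is represented in $\{0,\ldots,n-1\}$.
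Conditionally on $\xi_{[i,l]}\in I_l$ for all $i<L$ and all $l$, a union bound
shows that with positive probability
\[
 (\xi_{[i,l]},\xi_{[j,l+1]})\in P_l(u)\qquad(i<j<L,\ l\in\mathbb Z/n).
\]
The pairs of indices $([i,l],[j,l+1])$ are distinct, so the variables attached to
these pairs are independent. With positive probability, therefore, the $l$-th
coordinate of $\Gamma_{[i,l][j,l+1]}$ equals $\gamma_l$ for all $i<j<L$ and all
$l$. Integrating over $u$, we see that this pattern has positive probability, and
so it is realized in $\FC$.

Thus the formula
\[
 \theta(\bar x,\bar y):=\bigwedge_l\bigl(g_l(x_l,y_{l+1})=\gamma_l\bigr)
\]
has chains of every finite length, hence an infinite chain. By $\NSOP_n$ it has a
cycle $(\bar a^l)_{l\in\mathbb Z/n}$. Then
$\sum_lg_l(a^l_l,a^{l+1}_{l+1})=\sum_l\gamma_l<0$, contrary to
\eqref{eq:separate}.
\end{proof}

The following theorem is a definable counterpart of the structure theory of
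idempotent Markov chains \cite{Bla42}: in the stationary regime, a step does not
change the transition law.

\begin{theorem}\label{thm:kernel}
Suppose that $T$ is $\NSOP_n$ for some $n\geqslant3$. Let $K$ be an idempotent fim
kernel with a stationary law $\alpha$. Then $\alpha_2$ concentrates on
$\{(v,w):K_v=K_w\}$.
\end{theorem}

\begin{proof}
Take a chain consisting of $\omega$ consecutive blocks. These blocks form an
indiscernible sequence. Lemma~\ref{lem:cycle} gives blocks
$B_0,\ldots,B_n=B_0$ such that each $B_l\conc B_{l+1}$ is a chain. By
Corollary~\ref{cor:path}, $B_0\rightsquigarrow B_0$.

Write $B_0=(V_i)_{i\in\mathbb Z}$. Fix $i<j$, and let $a$ be an increasing tuple
of terms with indices greater than $j$. By indiscernibility, $\law(a,V_i,V_j)$
depends only on the length of $a$. Since it converges to $\alpha_{|a|+2}$, it
equals $\alpha_{|a|+2}$. So $V_j$ is a step from $V_i$ over $V_{>j}$.

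It follows that $V_{N+1},V_N,\ldots,V_2$ is Morley both from $V_0$ and from $V_1$.
By Lemma~\ref{lem:steps}(ii) and the triangle inequality,
\[
 \E[d_\varphi(V_0,V_1)]\leqslant2\varepsilon_N(\varphi)
\]
for all $N$ and $\varphi$. Hence every $d_\varphi$ vanishes on the support of
$\alpha_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be idempotent, and consider the kernel $(\mu_n)$ of
Section~\ref{sub:aut}. The unique law on $X_M$ is stationary, and $\alpha_2$ is the
distribution of $\tp(m,x)$ when $x$ is distributed according to $\mu$. By
Theorem~\ref{thm:kernel}, $\mu$ concentrates on $E_\mu$. The remaining assertions
are Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(i)]
Use the kernel of Section~\ref{sub:groups}. The restriction of $\mu$ to the named
model is a stationary law. If $(V_0,V_1)$ is a chain, then $V_1V_0^{-1}$ has this
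law as well. By Theorem~\ref{thm:kernel}, it concentrates on the right stabilizer
of $\mu$.
\end{proof}

\subsection{Groups with a semigroup law}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(ii)]\setcounter{clm}{0}
Suppose that the conclusion fails, and take $\nu,M,h$ from
Fact~\ref{fact:hoffmann}(ii). Name $M$ by constants. By the fim property, applied
to the finitely many formulas defining $h(zy^{-1})$, there are $N$ and
$\beta<\int h\,d\nu$ such that
\begin{equation}\label{eq:gap}
 \frac1N\sum_{i=1}^N\E[h(ZY_i^{-1})]\leqslant\beta
\end{equation}
whenever $(Y_1,\ldots,Y_N)$ has law $\nu^{(N)}$ and $Z\in G^R$.

\begin{clm}\label{clm:words}
There are words $w_1,\ldots,w_N$ in $x_1,\ldots,x_N$, without inverses, which
define the same function on $G$, and such that $w_i$ ends with $x_i$.
\end{clm}

\begin{clmproof}
Substituting $xy^i$ for the $i$-th letter, we may assume that the law has two
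letters. Cancel the longest common final segment of its two sides. If one side
becomes empty, then $G$ has a finite exponent $e$ and satisfies $x^e=y^e$. In
either case, $G$ satisfies a law $u(x,y)x=v(x,y)y$, where $u,v$ are possibly empty
words without inverses. Given $w_1,\ldots,w_k$ for $k$ letters, the words
$u(w_1,x_{k+1})w_i$, for $i\leqslant k$, and $v(w_1,x_{k+1})x_{k+1}$ work for
$k+1$ letters.
\end{clmproof}

Add a new sort $S$ with a free transitive left action of $G$, and no other
structure. The \emph{increment} from $s\in S$ to $s'\in S$ is the element $g$ with
$gs=s'$. The group $G$ acts on the expanded structure by automorphisms which fix
the old sorts and are transitive on $S$. So no new structure is induced on the old
sorts, and a formula in elements of $S$ is equivalent to a formula of $T$ in their
increments. Let $K_s$ be the image of $\nu$ under $g\mapsto gs$. This is an
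idempotent fim kernel on $S$, and the unique law on $S$ is stationary. A sequence
in $S^R$ is a chain exactly when the successive increments of each of its
increasing $(k+1)$-tuples have law $\nu^{(k)}$.

Let $\Lambda=\mathbb Z_1+\mathbb Z_2+\{\infty\}$, where $\mathbb Z_1,\mathbb Z_2$
are copies of the ordered set $\mathbb Z$. By Fact~\ref{fact:hoffmann}(i) and
compactness, there are $g_{i,t}\in G^R$, for $1\leqslant i\leqslant N$ and
$t\in\Lambda$, with the following property. For all $t_1<\cdots<t_k$, the $Nk$
elements
\begin{equation}\label{eq:increments}
 g_{i,t_1},\quad g_{i,t_2}g_{i,t_1}^{-1},\quad\ldots,\quad
 g_{i,t_k}g_{i,t_{k-1}}^{-1}\qquad(1\leqslant i\leqslant N)
\end{equation}
have law $\nu^{(Nk)}$. Put $a_i=g_{i,\infty}$, and let $Z$ be the common value of
the words $w_i(a_1,\ldots,a_N)$.

\begin{clm}\label{clm:limit}
For every $i$, the law of $Zg_{i,t}^{-1}$ converges to that of $\nu$ as
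$t\to+\infty$ in $\mathbb Z_1$.
\end{clm}

\begin{clmproof}
Write $w_i=x_{j_r}\cdots x_{j_1}$, so that $j_1=i$. Fix $P_0\in S^R$, and for
$1\leqslant s\leqslant r$ put
\[
 P_s=a_{j_s}P_{s-1},\qquad
 B_{2s-2}=(g_{j_s,t}P_{s-1})_{t\in\mathbb Z_1},\qquad
 B_{2s-1}=(g_{j_s,t}P_{s-1})_{t\in\mathbb Z_2}.
\]
By \eqref{eq:increments}, $B_{2s-2}\conc B_{2s-1}\conc(P_s)$ is a chain.

For $s<r$, consider an increasing finite tuple from $B_{2s-1}\conc B_{2s}$. Its
increments inside $B_{2s-1}$ come from $\mathbb Z_2$, and those inside $B_{2s}$
come from $\mathbb Z_1$. The increment joining the two parts is
\[
 g_{j_{s+1},t'}\cdot\bigl(g_{j_s,\infty}\,g_{j_s,t}^{-1}\bigr),
\]
where $t$ is the last index used in $\mathbb Z_2$ and $t'$ is the first index used
in $\mathbb Z_1$. All these increments are products of disjoint sets of elements
of one family \eqref{eq:increments}, even if $j_s=j_{s+1}$. By
Fact~\ref{fact:hoffmann}(i), $B_{2s-1}\conc B_{2s}$ is a chain.

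Corollary~\ref{cor:path} and Proposition~\ref{prop:local-global} now give
$B_0\rightsquigarrow(P_r)$. Since $P_r=ZP_0$, the increment from $g_{i,t}P_0$ to
$P_r$ is $Zg_{i,t}^{-1}$. The claim follows.
\end{clmproof}

For each $t$, the tuple $(g_{1,t},\ldots,g_{N,t})$ has law $\nu^{(N)}$. Substitute
it in \eqref{eq:gap} and let $t\to+\infty$ in $\mathbb Z_1$.
Claim~\ref{clm:limit} gives $\int h\,d\nu\leqslant\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
A group of exponent $e$ satisfies $x^e=y^e$. A group definable in an
$\omega$-categorical theory is uniformly locally finite, by the Ryll-Nardzewski
theorem, and so has finite exponent.
\end{proof}

\section{Unstable NIP theories}\label{sec:nip}

The idea is easiest to see for $M=(\mathbb Q\cap(0,1),<)$. Choose a real number $r$
uniformly at random, and place a copy of $M$ infinitesimally close to $r$. Doing
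this twice has the same effect as doing it once, since the second copy stays in
the cut of the first. But the first copy no longer sees the original Lebesgue
measure. In general we replace $M$ by an Ehrenfeucht--Mostowski model. The
resulting measure is a many-variable form of the average measure of an
indiscernible segment from \cite{HPS13}.

\begin{proof}[Proof of Theorem~\ref{thm:nip}]\setcounter{clm}{0}
Let $T$ be NIP and unstable, and put $Q=\mathbb Q\cap(0,1)$. In a Skolemization of
$T$, choose an indiscernible sequence $(t_q)_{q\in Q}$ of finite tuples and a
formula $\chi$ of $T$ such that $\chi(t_q,t_{q'})$ holds exactly when $q<q'$. Let
$M\prec\FC$ be the reduct of its Skolem hull to the language of $T$. We index the
variables $x$, and the tuples $n\in X_M$, by the elements of $M$.

Let $a$ be a finite tuple from $M$. Write $a=\tau(t_{\bar q})$, where $\tau$ is a
tuple of Skolem terms and $\bar q$ is increasing. Fix a formula $\varphi(x_a;z)$ of
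$T$ and a parameter $c$ in $\FC$. Call an open interval $J\subseteq(0,1)$
\emph{homogeneous} if $\varphi(\tau(t_{\bar s});c)$ has the same truth value for all
increasing tuples $\bar s$ from $J\cap Q$ of the length of $\bar q$.

\begin{clm}\label{clm:alternation}
There is $d$, independent of $c$, which bounds the number of pairwise disjoint
intervals that are not homogeneous.
\end{clm}

\begin{clmproof}
Given such intervals $J_1<\cdots<J_k$, choose $\bar s_l$ in $J_l$ so that the truth
values of $\varphi(\tau(t_{\bar s_l});c)$ alternate. The tuples
$\tau(t_{\bar s_l})$ begin an infinite indiscernible sequence in $T$. By NIP, $k$ is
bounded in terms of $\varphi$.
\end{clmproof}

Hence all but at most $d$ points $r\in(0,1)$ have a homogeneous neighbourhood, and
this assigns a truth value to $\varphi(x_a;c)$ at $r$. Define $\mu(\varphi(x_a;c))$
to be the Lebesgue measure of the open set of points at which the value is true.

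This does not depend on the representation of $a$. Indeed, dummy arguments of
$\tau$ do not affect the values. If $\tau(t_{\bar q})=\tau'(t_{\bar q})$, then the
same equality holds for every increasing $\bar s$, by indiscernibility. Outside a
finite set of points the values respect Boolean operations, so $\mu$ is a global
Keisler measure. It concentrates on $X_M$, again by indiscernibility.

\begin{clm}
The measure $\mu$ is fim over $M$ and idempotent.
\end{clm}

\begin{clmproof}
For $1\leqslant l\leqslant N$, choose an increasing $\bar s_l$ in
$(\frac{l-1}N,\frac lN)\cap Q$, and put $a_l=\tau(t_{\bar s_l})$. For each $c$, at
most $d$ of these intervals are not homogeneous. So
\[
 \Bigl|\mu(\varphi(x_a;c))-\frac1N\sum_l\varphi(a_l;c)\Bigr|\leqslant\frac dN,
\]
and $\mu$ is fim over $M$ by Fact~\ref{fact:fim}(ii). Applying an automorphism, we
obtain
\begin{equation}\label{eq:transport}
 \Bigl|\mu_n(\varphi(x_a;c))-\frac1N\sum_l\varphi(n_{a_l};c)\Bigr|\leqslant\frac dN
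 \qquad(n\in X_M).
\end{equation}
The tuples $a_l$ and $a$ are given by the same terms $\tau$, so
$\mu(\varphi(x_{a_l};c))=\mu(\varphi(x_a;c))$ by the definition of $\mu$. Integrating
\eqref{eq:transport} in $n$ against $\mu$ gives
\[
 |(\mu*\mu)(\varphi(x_a;c))-\mu(\varphi(x_a;c))|\leqslant d/N
\]
for every $N$.
\end{clmproof}

Finally, put $c=t_{1/2}$ and fix $q\in Q$. The formula $\chi(c,x_{t_q})$ is true at
$r>\frac12$ and false at $r<\frac12$. Therefore
\[
 \mu(\chi(c,x_{t_q}))=\tfrac12,\qquad
 \mu\bigl(\chi(c,x_{t_s})\leftrightarrow\chi(c,x_{t_{s'}})\bigr)=1
 \quad(s,s'\in Q).
\]
If $n$ realizes a type in the support of $\mu|M$, then the truth value of
$\chi(c,n_{t_s})$ does not depend on $s$. By \eqref{eq:transport},
$\mu_n(\chi(c,x_{t_q}))\in\{0,1\}$, so $n\notin E_\mu$. Thus $\mu(E_\mu)=0$.

Stable theories satisfy Conjecture~(A) by \cite{GHK25}, or by
Theorem~\ref{thm:main}. This gives the last assertion.
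\end{proof}

The conjecture also fails for generically stable types.

\begin{example}
Let $T$ be the theory of dense meet-trees, which is NIP and eliminates quantifiers
in the language $\{\leqslant,\wedge\}$ \cite[Section~2.3.1]{Sim15}. Fix a model $M$
and $v\in M$. Let $p(x)$ be the global type saying that $x\equiv m$ and that
\[
 v<x_a,\qquad x_a\wedge c=v\wedge c\qquad(a\in M,\ c\in\FC).
\]
It describes a copy of $M$ inside a new open cone above $v$. Every finite subtree of
$M$ has copies in infinitely many open cones of $M$ above $v$, and each parameter
lies in at most one of these cones. So $p$ is consistent, and it is fim over $M$ by
Fact~\ref{fact:fim}(ii). If $n$ lies in a new cone above $v$, then every cone above
$n_v$ is contained in that cone. Hence $p*p=p$. But $n_v\ne v$, so $p_n\ne p$, and
$p$ is not generically transitive.
\end{example}

By Theorem~\ref{thm:main}, a theory in which Conjecture~(A) fails has $\SOP_n$ for
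every $n\geqslant3$. The theories in Theorem~\ref{thm:nip} even have the strict
order property. We do not know whether Conjecture~(A) can fail in a theory without
the strict order property.

\end{document}
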